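\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The structure of strong $(t\bmod p)$-arcs for large primes $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 51E22; Secondary: 51E21, 94B05, 11T06.}
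\keywords{Projective geometries, $(t\bmod q)$-arcs, quasi-divisible arcs, divisible codes, quadrics.}

\begin{document}

\begin{abstract}
Strong $(t\bmod q)$-arcs describe the linear codes whose weights are congruent to $0,-1,\dots,-t$ modulo $q$, and they govern the extension theorems for such codes. We determine their structure for every $t$ and in every dimension, provided that $q=p$ is a prime that is large in terms of $t$. Each such arc is the sum of boundedly many quadratic characters of quadratic forms and a part lifted from a space of bounded dimension. Modulo $p$, the latter part is a combination of $O(t^2p)$ hyperplanes. As consequences, non-lifted arcs exist in arbitrarily large dimension exactly when $t\ge4$, and each of the above codes has a $p$-divisible subcode of codimension $O(t^4)$.
\end{abstract}

\maketitle

\section{Introduction}
A linear code over $\F_q$ of length $n$, dimension $k$ and minimum distance $d$ is called an $[n,k,d]_q$-code. Its length is at least the Griesmer sum $\sum_{i<k}\lceil d/q^i\rceil$, and much work on optimal codes is about deciding when equality is possible. A standard way to rule out a hypothetical code is to extend it to an $[n+1,k,d+1]_q$-code that is known not to exist. Such extensions come from congruences for the weights. The model is the parity check, which exists because the words of even weight in a binary code form a subcode of codimension at most one. Hill and Lizak \cite{HL} generalized this to weights in two residue classes modulo $q$, and Maruta \cite{Mar} treated weights congruent to $0,-1,-2$ for odd $q\ge5$.

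Landjev and Rousseva gave these results a common geometric form, see \cite{LR,LRS}. Suppose that all weights are congruent to one of $0,-1,\dots,-t$ modulo $q$. Assign to a codeword $x$ the residue of $t+\wt(x)$ in $\{0,\dots,t\}$. This defines a multiset $\cK$ on the projective space of the code in which every line has multiplicity $t$ modulo $q$, a so-called \emph{strong $(t\bmod q)$-arc}. If $d\equiv-t\pmod q$ and the support of $\cK$ contains a hyperplane, then the code is extendable. So one wants to know what strong $(t\bmod q)$-arcs look like, and in particular whether they are \emph{lifted}, that is, cones over arcs of smaller dimension.

The answer is known for $t=1$, and for $t=2$ and odd $q\ge5$, where every arc outside the plane is lifted \cite{Mar,LR,Rou}. Kurz, Landjev and Rousseva \cite{KLR} treated $t=3$ in $\PG(3,5)$ by computer. They found three exceptional arcs and conjectured that there are none in higher dimensions. Together with Pavese \cite{KLPR} they then traced two of the three back to quadrics. This gave non-lifted arcs in every dimension for $t=(q+1)/2$, and so disproved the conjecture. We are not aware of a structure theorem that covers some fixed $t\ge3$ and infinitely many $q$.

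Here we prove such a theorem for all $t$. Let $\eta$ be the quadratic character. For every prime $p\ge p_0(t)$ and every $v\ge4$ we show that a strong $(t\bmod p)$-arc in $\PG(v-1,p)$ has the form
\[
 \cK=\cK_0+\sum_{j=1}^m c_j\,\eta(Q_j),\qquad \sum_j c_j^2<t^2/3,
\]
with integers $c_j$ and quadratic forms $Q_j$. The function $\cK_0$ is lifted from a space whose dimension is bounded in terms of $t$ alone. Modulo $p$ it is a constant plus a combination of at most $t^2p/3$ hyperplanes, see Theorem~\ref{thm_main}. Thus short codes and quadrics are the only sources of these arcs. It follows that the lifting conjecture of \cite{KLR}, with $5$ replaced by a large prime and with a suitable absolute dimension bound, is true for $t\le3$. For every $t\ge4$ it is false. We also obtain an analogue of the even weight subcode for all $t$. The constant $p_0(t)$ is not made explicit, and we do not treat small primes or proper prime powers.

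Modulo $p$ our arcs are polynomials of degree $p-1$ with small range. General theorems on such polynomials \cite{GT,Kar} have bounds that depend on $p$, and we do not use them. Instead we study the few lines whose multiplicity differs from the typical one. Their moments satisfy polynomial identities, similar to those for the projection functions in \cite{KS}. These identities force the lines onto a hypersurface of bounded degree, in the spirit of the converse of Abel's theorem \cite{Gri}. A count of rational points then leaves only hyperplanes and quadrics.

Section~\ref{sec_prelim} fixes the notation and collects the tools, and Section~\ref{sec_constr} lists constructions. The exceptional lines are analyzed in Section~\ref{sec_special}. The quadrics are extracted in Section~\ref{sec_quadric}, and what remains is described in Section~\ref{sec_hyper}. Section~\ref{sec_main} contains the structure theorem and its applications.

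\section{Preliminaries}\label{sec_prelim}
Let $p$ be an odd prime, $V=\F_p^v$, and let $\cP$ be the point set of $\PG(v-1,p)$. Dimensions are algebraic. We write $\chi_S$ for the characteristic function of a set $S$ of points. A \emph{pencil} is the set of the $p+1$ lines that pass through a given point and lie in a given plane through it. A function $\cK\colon\cP\to\Z$ is extended additively to sets of points. It is a \emph{signed $(t\bmod p)$-arc} if $\cK(\ell)\equiv t\pmod p$ for every line $\ell$. It is a \emph{strong $(t\bmod p)$-arc} if moreover $1\le t<p$ and $0\le\cK(P)\le t$ for all $P\in\cP$. In both cases $\cK-t$ is a signed $(0\bmod p)$-arc.

We also view $\cK$ as a function on $V$, with $\cK(0)=t$. A subspace $N$ is a \emph{vertex} of $\cK$ if $\cK(x+b)=\cK(x)$ for all $x\in V$ and $b\in N$. Then $\cK$ arises from a function on $V/N$ by the lifting construction of \cite{Rou}. We call $\cK$ \emph{lifted} if it has a non-zero vertex.

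\begin{Theorem}(\cite[Theorem 7]{LR})\label{thm_form}
Modulo $p$, the $(0\bmod p)$-arcs are spanned by the complements of hyperplanes. Hence every signed $(t\bmod p)$-arc is congruent to $t+F$ for a form $F$ of degree $p-1$, possibly zero.
\end{Theorem}

Means $\E$ and variances $\Var$ refer to uniform distributions. The symbols $O(\cdot)$, $o(1)$ and the phrase ``for large $p$'' may depend on the fixed parameters of a statement, but \emph{never on the dimension or on the arc}. Irreducibility is meant over $\Fb$, and ``rational'' means $\F_p$-rational. We need the Lang--Weil estimates in a form that is uniform in the number of variables.

\begin{Lemma}(Cf.~\cite[Sections 2 and 5]{CM})\label{lem_count}
Consider polynomials over $\Fb$ of degree at most $d$ in $n$ variables, with implied constants depending only on $d$.
\begin{enumerate}[(a)]
\item A non-zero polynomial has $O(p^{n-1})$ rational zeros. Two coprime polynomials have $O(p^{n-2})$ common rational zeros.
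\item An irreducible polynomial has $p^{n-1}(1+O(p^{-1/2}))$ rational zeros if it is proportional to a polynomial over $\F_p$, and $O(p^{n-2})$ otherwise.
\item If $G$ has coefficients in $\F_p$ and is not a constant times a square, then $\E\,\eta(G)=O(p^{-1/2})$.
\end{enumerate}
\end{Lemma}
Part (a) follows from B\'ezout's inequality, since a variety of dimension $k$ and degree $e$ has at most $ep^k$ rational points. The second case of (b) is (a) applied to the polynomial and its Frobenius conjugate, and (c) is (b) applied to $s^2-G$.

Algebraically closed fields admit quantifier elimination, uniformly in the characteristic \cite[Section 3.2]{Mk}. We use this as follows.

\begin{Lemma}\label{lem_spec}
For a first-order formula $\varphi$ in the language of rings and $d\in\mathbb N$ there is a number $B$ with the following properties. Let $p>B$, and let $g$ be a tuple of polynomials of degree at most $d$ in $\Fb[u]$, where $u=(u_1,\dots,u_n)$ and $n$ is arbitrary.
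\begin{enumerate}[(a)]
\item Let $\varphi=\varphi(y)$. There is a non-zero $h\in\Fb[u]$ of degree at most $B$ such that at each point $u$ with $h(u)\ne0$, the truth value of $\varphi(g(u))$ is that of $\varphi(g)$ in the algebraic closure of $\Fb(u_1,\dots,u_n)$.
\item Let $\varphi=\varphi(y,s)$ have finitely many solutions $s\in\Fb$ for each $y$. There are a non-zero $h\in\Fb[u]$ and a product $\Psi\in\Fb[u,s]$ of distinct irreducible polynomials involving $s$, both of degree at most $B$, with the following property. If $h(u)\neq0$, then the roots of $\Psi(u,\cdot)$ are simple and are exactly the solutions of $\varphi(g(u),s)$.
\item Let $\varphi=\varphi(y,\beta)$ with a tuple $\beta$. There is a formula $\varphi'$, depending only on $\varphi$, such that in $\Fb$ it implies $\varphi$, has at most $B$ solutions $\beta$ for each $y$, and has a solution whenever $\varphi$ has one.
\end{enumerate}
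\end{Lemma}
\begin{proof}
Write $\varphi$ as a Boolean combination of polynomial equations. For (a), substitute $g$ and let $h$ be the product of those polynomials that do not become zero. For (b), factor these polynomials. Let $h$ be the product of the factors free of $s$ and of the leading coefficients, discriminants and pairwise resultants, with respect to $s$, of the other distinct factors. If $h(u)\ne0$, each $s$ is a root of at most one factor. The truth value of $\varphi$ depends only on which factor this is, and it is false if there is none. This gives $\Psi$.

For (c) let $\beta$ first be a single variable. The solution set or its complement has at most $B_0$ elements, where $B_0$ depends only on $\varphi$. In the first case keep all solutions, and in the second keep those among $0,1,\dots,B_0$. For a tuple, select the first coordinate in this way, regard it as a parameter, and continue.
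\end{proof}

A \emph{cycle} is a finitely supported function $\nu\colon\Fb\to\mathbb Q$, whose values we call weights. An integer cycle has the \emph{moments} $\nu[j]=\sum_s\nu(s)s^j\in\Fb$. A \emph{divisor} $D$ in the variables $(u,s)$ is a formal $\mathbb Q$-linear combination of irreducible polynomials that involve $s$, its \emph{components}. Its degree is the sum of the degrees of the components. The cycle $D(u)$ is obtained by specializing $u$ and giving each root of a component the coefficient of that component, counted with multiplicity.

\section{Constructions for $(t\bmod p)$-arcs}\label{sec_constr}
Signed $(0\bmod p)$-arcs form a group, which contains $1-\chi_H$ for each hyperplane $H$. Combinations of about $p$ hyperplanes can already stay bounded: a $[p,k,d]_p$-code with $d\ge p-t$ gives the strong $(t\bmod p)$-arc $x\mapsto\wt(x)-p+t$. So any description of strong arcs must leave room for all codes of this kind.

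The second source is the one behind the arcs in \cite{KLPR}. Let $Q$ be a quadratic form and $\ell$ a line. The sum of $\eta(Q)$ over $\ell$ is $\pm p$ if $Q|_\ell$ has rank one, and $0$ otherwise. Hence $\eta(Q)$ is a signed $(0\bmod p)$-arc. It takes negative values, but these can be compensated.

\begin{Proposition}\label{prop_examples}
Let $p\ge5$. For $4\le t<p$ and every $v\ge3$ there is a non-lifted strong $(t\bmod p)$-arc in $\PG(v-1,p)$. There is also a non-lifted strong $(3\bmod p)$-arc in $\PG(4,p)$.
\end{Proposition}
\begin{proof}
Let $[x_i\ne0]$ be the indicator of the complement of the hyperplane $x_i=0$, and let $k=(p-1)/2$. With $Q=x_1^2+\dots+x_{v-1}^2$ put
\[
 f=\eta(Q)-\eta(Q+x_0^2)+2\,[x_0\neq0].
\]
Then $0\le f\le4$, so $t-f$ is a strong $(t\bmod p)$-arc. Modulo $p$, $f$ is given by a form $F\equiv-kx_0^2Q^{k-1}\pmod{x_0^4}$ of degree $p-1$. A vector $b$ in a vertex satisfies $\partial_bF=0$. The coefficient of $x_0$ gives $b_0=0$. The coefficient of $x_0^2$ then gives $\partial_bQ=0$, so $b=0$.

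For the second claim take $Q=x_1x_2+x_3x_4+x_5^2$ and $f=\eta(Q)+[x_1\ne0]+[x_3\ne0]$, so that $0\le f\le 3$. Now $\partial_bF=0$ reads $kQ^{k-1}\partial_bQ=b_1x_1^{p-2}+b_3x_3^{p-2}$. As $Q$ divides no non-zero polynomial in $x_1,x_3$, we get $\partial_bQ=0$ and $b=0$.
\end{proof}

\section{Special lines}\label{sec_special}
From now on $v\ge4$, $p$ is large, and $f$ is a signed $(0\bmod p)$-arc with $|f(P)|\le T$ for all points $P$. For a subspace $U$ let $\bar f_U$ be the mean of $f$ on $U$ and let $\mu_U$ be the nearest integer. With $\mu=\mu_V$ we put
\[
 M(\ell)=f(\ell)/p-\mu,\qquad a_H=\mu_H-\mu
\]
for lines $\ell$ and hyperplanes $H$. These are integers of absolute value at most $2T$. A line is \emph{special} if $M(\ell)\ne0$. It is \emph{explained} if it lies in a hyperplane $H$ with $a_H\ne0$.

\begin{Lemma}\label{lem_mean}\leavevmode
\begin{enumerate}[(a)]
\item If $\dim U\ge3$, then $\bar f_U=\mu_U+O(1/p)$, and $f(\ell)/p=\mu_U$ for all but a fraction $O(1/p)$ of the lines of $U$.
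\item On each plane $\pi$ we have $f=\gamma_\pi+\sum_{\ell\subset\pi}M(\ell)\chi_\ell$ with an integer $\gamma_\pi$. All but a fraction $O(p^{-2})$ of the planes satisfy $\mu_\pi=\mu$, and for these $\gamma_\pi=O(1)$.
\item $\sum_Ha_H^2\le p\Var f+O(1)$.
\item The number of special lines in a random pencil has second moment $O(1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A random subspace with $k$ points contains any two given points with the same probability. Hence the mean of $f$ on it has the variance known from sampling without replacement, which is at most $\Var f/k$.

(a) The integer $X=f(\ell)/p$, for a random line of $U$, has mean $\bar f_U+O(1/p)$ and variance $O(1/p)$. If $\mu'$ is the integer nearest to $\E X$, then $|X-\mu'|\le2|X-\E X|$. Thus $\E|X-\mu'|\le\E(X-\mu')^2=O(1/p)$, and both claims follow.

(b) The lines of $\pi$ through $P$ have total multiplicity $pf(P)+f(\pi)$. This gives the formula with $\gamma_\pi=(p+1)\mu-f(\pi)/p$. The rest follows from (a) and Chebyshev's inequality.

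(c) The exact sampling variance gives $\sum_H(\bar f_H-\bar f_V)^2\le p\Var f$. By (a) we have $|\bar f_H-\bar f_V|\ge|a_H|(1-O(1/p))$.

(d) In a plane with $R$ special lines the second moment is $(R^2+pR)/(p^2+p+1)$. Here $R=O(p)$ if $\mu_\pi=\mu$, and $R=O(p^2)$ always. Now use (b).
\end{proof}

Fix a line $L$ and put $n=v-3$. Write vectors as $(y,w;z)$ with $z\in\F_p^{n+1}$, such that $L$ is given by $z=0$. For $x,s\in\F_p$ and $u\in\F_p^n$ let $\bar u=(1,u)$ and
\[
 P_x=\langle(x,1;0)\rangle,\qquad \pi_u=\langle L,(0,0;\bar u)\rangle,\qquad \ell(x,u,s)=\langle P_x,(s,0;\bar u)\rangle .
\]
Then $(u,s)$ are affine coordinates on the projective space of lines through $P_x$, and $(x,s)$ are affine coordinates on the dual plane of $\pi_u$. In both spaces $L$ is the point at infinity of the $s$-axis. For an integer function $M$ on lines let $M(x,u)$ be the cycle $s\mapsto M(\ell(x,u,s))$, which is zero outside $\F_p$.

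\begin{Lemma}\label{lem_moment}
Let $e$ be any signed $(t\bmod p)$-arc. For $0\le j\le p-2$ and $x\in\F_p$ there are polynomials $\lambda_j(x,\cdot)\in\F_p[u]$ of degree at most $j$ with the following property. If $e-\sum_{\ell\subset\pi_u}M'(\ell)\chi_\ell$ is constant on $\pi_u$ for some integers $M'(\ell)$, then
\[
 M'(x,u)[j]=\lambda_j(x,u)+b_{j,u}(x)\qquad\text{for all }x\in\F_p,
\]
where $b_{j,u}$ is a polynomial of degree at most $j$.
\end{Lemma}
\begin{proof}
Let $e\equiv t+F$ as in Theorem~\ref{thm_form}, and let $0\le k\le p-2$. The sum $G_k(z)=\sum_{y\in\F_p}y^kF(y,1;z)$ is minus the coefficient of $y^{p-1-k}$ in $F(y,1;z)$, so it has degree at most $k$. The point $(y,1;\zeta\bar u)$ lies on $\ell(x,u,s)$ if and only if $y=x+s\zeta$. Its incidence with the other lines of $\pi_u$ does not depend on $y$. Since $\sum_yy^k=0$, we get
\[
 \sum_{x,s}M'(\ell(x,u,s))\,(x+s\zeta)^k=G_k(\zeta\bar u)\qquad\text{for all }\zeta\in\F_p .
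\]
Compare the coefficients of $\zeta^j$ and note that $\binom kj\ne0$ in $\F_p$. For $i\le p-2-j$ it follows that $\sum_xx^iM'(x,u)[j]$ is the value of a polynomial in $u$ of degree at most $j$ that depends only on $F$, $i$ and $j$. Up to sign, these sums are the coefficients of $x^{j+1},\dots,x^{p-1}$ in the reduced polynomial representing $x\mapsto M'(x,u)[j]$.
\end{proof}

So the moments of $M(x,u)$ split into a part that is polynomial in $u$ and a part that is polynomial in $x$. The key step is that the cycles themselves split in the same way.

\begin{Proposition}\label{prop_split}
For all $T,C$ and $\alpha>0$ there is a $d$ such that the following holds for large $p$. Suppose that the support of $M(x,u)$ has at most $C$ elements on average over $(x,u)$. Then there are divisors $D_x$ in $(u,s)$ and $E_u$ in $(x,s)$, of degree at most $d$, such that
\begin{equation}\label{eq_split}
 M(x,u)=D_x(u)+E_u(x)
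\end{equation}
for all but a fraction $\alpha$ of the pairs $(x,u)\in\F_p\times\F_p^n$.
\end{Proposition}
\begin{proof}
Let $S=\lceil10C/\alpha\rceil$ and $J=6S$. Call $(x,u)$ \emph{light} if the support of $M(x,u)$ has at most $S$ elements. For $k\in\{1,2,3\}$, a vector in $\Fb^{J+1}$ has \emph{type $k$} if it lists the moments $0,\dots,J$ of an integer cycle with at most $kS$ support points and weights of absolute value at most $2kT$. By Vandermonde's determinant a vector $\omega$ of type $3$ determines its cycle, which we call $\nu(\omega)$. For other vectors put $\nu(\omega)=0$. All these notions are first-order. By Lemmas~\ref{lem_mean}(b) and~\ref{lem_moment}, the moment vector of $M(x,u)$ is $\lambda(x,u)+b_u(x)$, where $\lambda=(\lambda_j)_{j\le J}$ and $b_u=(b_{j,u})_{j\le J}$.

Choose $N$ such that $N/2$ exceeds the bound of Lemma~\ref{lem_spec}(a) for the formula ``has type $2$'' and degree $J$. By a random choice and Markov's inequality there are distinct $x_1,\dots,x_N\in\F_p$ such that, for all but a fraction $5C/S$ of the $u$, at least $3N/4$ of the pairs $(x_i,u)$ are light. Call these $u$ \emph{regular}.

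A vector $\beta$ of $J+1$ polynomials in $\Fb[x]$ of degree at most $J$ is \emph{admissible} for $u$ if $\lambda(x_i,u)+\beta(x_i)$ has type $1$ for at least $3N/4$ indices $i$. This is a first-order condition on $\beta$ and the boundedly many parameters $x_i,\lambda_j(x_i,u)$. Lemma~\ref{lem_spec}(c) selects, by a formula in these parameters, a set $\mathcal B(u)$ of $O(1)$ admissible vectors. For regular $u$ this set is non-empty, because $b_u$ is admissible. Define
\[
 \widetilde D(x,u)=\frac1{\#\mathcal B(u)}\sum_{\beta\in\mathcal B(u)}\nu\bigl(\lambda(x,u)+\beta(x)\bigr),
\]
and $\widetilde D(x,u)=0$ if $\mathcal B(u)$ is empty. The weights of this cycle lie in a fixed finite set. The set of points of any given non-zero weight is defined by a formula in $x$, $x_i$, $\lambda_j(x,u)$ and $\lambda_j(x_i,u)$. For fixed $x$ these are polynomials in $u$ of degree at most $J$. So Lemma~\ref{lem_spec}(b) yields a divisor $D_x$ of bounded degree with $\widetilde D(x,u)=D_x(u)$ for all but a fraction $O(1/p)$ of the $u$.

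Now let $u$ be regular and $\beta\in\mathcal B(u)$. Then $b_u(x_i)-\beta(x_i)$ has type $2$ for at least $N/2$ indices $i$. We apply Lemma~\ref{lem_spec}(a),(b) in the single variable $x$. By the choice of $N$, for all but $O(1)$ values of $x$ the vector $b_u(x)-\beta(x)$ has type $2$, and its cycle is $E_{u,\beta}(x)$ for a divisor $E_{u,\beta}$ of bounded degree. If in addition $(x,u)$ is light, then $\lambda(x,u)+\beta(x)$ is the moment vector of $M(x,u)-E_{u,\beta}(x)$ and has type $3$. Hence
\[
 \nu\bigl(\lambda(x,u)+\beta(x)\bigr)=M(x,u)-E_{u,\beta}(x).
\]
Averaging over $\beta$ gives \eqref{eq_split}, where $E_u$ is the average of the $E_{u,\beta}$. For the other $u$ put $E_u=0$. The excluded pairs form a fraction at most $6C/S+O(1/p)\le\alpha$.
\end{proof}

Components shared by the two families lie on one hypersurface. The proof is an interpolation argument of the kind used in \cite{AS}.

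\begin{Lemma}\label{lem_surface}
Let also $\delta>0$ be given. After enlarging $d$, there is a product $\Phi(x,u,s)$ of distinct irreducible polynomials involving $s$, of degree at most $d$, such that all but a fraction $\alpha$ of the $u$ have the following property. Let $\Gamma$ be a component of $E_u$ that, for at least $\delta p$ values $x\in\F_p$, has a point $(x,s)$ with $(u,s)$ on a component of $D_x$. Then $\Gamma$ divides $\Phi(\cdot,u,\cdot)$.
\end{Lemma}
\begin{proof}
Let $d_0$ be the bound of Proposition~\ref{prop_split}. Take $N$ so large that $4d_0/(\delta N)\le\alpha/3$ and $\delta N/2>d_0k$, where $k=\lceil\sqrt{2Nd_0}\,\rceil$. Choose $x_1,\dots,x_N\in\F_p$ at random. By Chebyshev's inequality, a given $\Gamma$ as in the statement has such a point above at least $\delta N/2$ of the $x_i$, except with probability $4/(\delta N)$. So we can fix distinct $x_i$ for which this holds for all these $\Gamma$, outside a fraction $\alpha/2$ of the $u$.

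Let $G_i$ be the product of the components of $D_{x_i}$. Consider polynomials $\Phi$ of degree at most $k$ in $(x,s)$ over the field $\Fb(u)$. Requiring $G_i\mid\Phi(x_i,u,s)$ for all $i$ imposes at most $Nd_0$ linear conditions on more than $Nd_0$ coefficients. Cramer's rule gives a non-zero solution $\Phi\in\Fb[x,u,s]$ of bounded degree. By Gauss's lemma the divisibilities hold in $\Fb[u,s]$. Discard the fraction $O(1/p)$ of the $u$ with $\Phi(\cdot,u,\cdot)=0$. For the remaining $u$, each $\Gamma$ has more than $d_0k$ points in common with $\Phi(\cdot,u,\cdot)$, and so divides it by B\'ezout's theorem. Finally remove repeated factors and factors free of $s$ from $\Phi$.
\end{proof}

\section{Special lines and quadrics}\label{sec_quadric}

\begin{Proposition}\label{prop_quadric}
Let $0<\varepsilon\le1$ and let $p$ be large in terms of $T$ and $\varepsilon$. Suppose that at least a fraction $\varepsilon$ of all pencils contain a special line that is not explained. Then there are a quadratic form $Q$ of rank at least $4$ and an integer $c\ne0$ with
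\[
 \Var\bigl(f-c\,\eta(Q)\bigr)\le\Var f-0.9\,c^2 .
\]
\end{Proposition}
\begin{proof}
Put $\delta=1/(1000T)$ and $\alpha=\varepsilon\delta^2/60$.

\emph{The choice of $L$.} Let $L$ be a random line. With probability at least $\varepsilon/2$, at least a fraction $\varepsilon/2$ of the pencils containing $L$ have an unexplained special line. By Lemma~\ref{lem_mean}(d) there is a $C=C(T,\varepsilon)$ such that the hypothesis of Proposition~\ref{prop_split} fails with probability at most $\varepsilon/4$. Let $d$ be the bound of Lemma~\ref{lem_surface} for $T,C,\alpha,\delta$.

The lines through a point form a $\PG(k+1,p)$ with $k=n$, and the lines in a plane form a $\PG(k+1,p)$ with $k=1$. Call an irreducible hypersurface of degree at most $d$ in such a space \emph{heavy} if it contains at least $\delta p^k$ special lines. By Markov's inequality, all but a fraction $o(1)$ of the points and planes carry at most $p^{k+1/4}$ special lines. For these, Lemma~\ref{lem_count}(a) shows that there are $O(p^{1/4})$ heavy hypersurfaces, which cover a fraction $o(1)$ of the space. We can therefore fix a non-special line $L$, with $D_x$, $E_u$ and $\Phi$ as in Section~\ref{sec_special}, such that:
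\begin{itemize}
\item for at least a fraction $\varepsilon/3$ of the pairs $(x,u)$, some $\ell(x,u,s)$ is special and not explained;
\item for all but a fraction $o(1)$ of the pairs, $\mu_{\pi_u}=\mu$ and $L$ lies on no heavy hypersurface of $P_x$ or of $\pi_u$.
\end{itemize}
A heavy hypersurface is defined over $\F_p$ by Lemma~\ref{lem_count}(b). If it misses $L$, then the total degree of its equation equals its degree in $s$.

\emph{Rows, columns and good pairs.} The \emph{rows} over $x$ are the components of $D_x$ and the irreducible factors of $\Phi(x,\cdot,\cdot)$ that involve $s$. The \emph{columns} over $u$ are defined in the same way from $E_u$ and $\Phi(\cdot,u,\cdot)$. Let $D(Z)$ be the coefficient of the row $Z$ in $D_x$, and $E(\Gamma)$ that of the column $\Gamma$ in $E_u$. These may be zero. We require the following of a pair $(x,u)$.
\begin{enumerate}[(G1)]
\item Equation \eqref{eq_split}, the conclusion of Lemma~\ref{lem_surface} and the second property of $L$ hold.
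\item The polynomial $\Phi$, the product of the rows over $x$, and the product of the columns over $u$ each keep their degree in $s$ and have simple roots when evaluated at $(x,u)$.
\item For each irreducible factor $\Psi$ of $\Phi$, the polynomial $\Psi(\cdot,u,\cdot)$ is a product of $h(\Psi)$ columns of equal degree in $s$, where $h(\Psi)$ does not depend on $u$. Each row of $\Psi$ over $x$ meets all these columns in the same number of points above $(x,u)$.
\end{enumerate}
Condition (G2) fails only on a fraction $O(1/p)$ of the pairs, and so does (G3). To see the latter, note that $\Psi$ is irreducible over the field $\Fb(u)$. Its factors over the algebraic closure of that field are permuted transitively by the Galois group. For all but $O(1)$ values of $x$, the roots of $\Psi(x,u,s)$ in that closure are simple, and the group preserves the set of roots of each row. So (G3) holds for generic $u$. It is a first-order statement about $x$ and the coefficients of $\Psi$ and the row, hence Lemma~\ref{lem_spec}(a) applies.

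Altogether at most a fraction $3\alpha$ of the pairs fail. Let $X_0$ be the set of $x$, and $U_0$ the set of $u$, for which at most a fraction $\delta/2$ of the partners fail. A pair in $X_0\times U_0$ satisfying (G1)--(G3) is called \emph{good}. Each element of $X_0$ or $U_0$ forms a good pair with all but a fraction $\delta$ of its possible partners. Fewer than a fraction $\varepsilon/3$ of all pairs are not good. From now on rows and columns are taken over $X_0$ and $U_0$. Above a good pair, each $s\in\Fb$ lies on at most one row $Z$ and at most one column $\Gamma$, and its weight in $M(x,u)$ is
\[
 D(Z)+E(\Gamma),
\]
where a missing term is zero. Points of non-zero weight are rational.

If a column $\Gamma$ over $u$ has degree one in $s$, let $\Sigma(\Gamma)$ be the sum of the weights of its points above good pairs. We claim that
\begin{equation}\label{eq_colsum}
 |\Sigma(\Gamma)|\le3T\delta p .
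\end{equation}
This is clear if $\Gamma$ is not heavy. Otherwise $\Gamma$ is a rational line of the dual plane, that is, a pencil of $\pi_u$. The sum of $M$ over this pencil is $O(1)$ by Lemma~\ref{lem_mean}(b), and at most $\delta p+1$ terms are omitted.

\emph{Step 1: every column over $u$ divides $\Phi(\cdot,u,\cdot)$.} If $\Gamma$ does not, then $E(\Gamma)\ne0$. By Lemma~\ref{lem_surface}, all its points above at least $(1-2\delta)p$ good pairs have weight $E(\Gamma)$, so they are rational. By Lemma~\ref{lem_count}(b), $\Gamma$ has degree one in $s$. Then $|\Sigma(\Gamma)|\ge(1-2\delta-2T\delta)p$, contrary to \eqref{eq_colsum}.

\emph{Step 2: some factor $\Psi$ of $\Phi$ has two columns with different coefficients.} Suppose not. By Step~1, every special line above a good pair lies on a row, and each row has constant weight above good pairs. Let $Z$ be a row over $x$ whose weight $\omega$ is non-zero. Its points above good pairs are rational, so $Z$ has degree one in $s$ and is heavy. Hence $Z$ consists of the lines through $P_x$ in some hyperplane $H$. The mean of $M$ over these lines is $\bar f_H-\mu+o(1)$, and it differs from $\omega$ by at most $4T\delta+o(1)$. Thus $a_H=\omega\ne0$. So all special lines above good pairs are explained, contrary to the choice of $L$.

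\emph{Step 3: the columns of this $\Psi$ are conics, and $h(\Psi)=1$.} Let $k$ be their degree in $s$, and let $\Gamma,\Gamma'$ be columns of $\Psi$ with $E(\Gamma)\ne E(\Gamma')$. If $k=1$, then by (G3) $\Psi$ has a single row over each $x$. So the weights on $\Gamma$ and $\Gamma'$ differ by the same non-zero integer for at least $(1-2\delta)p$ values of $x$. This gives $|\Sigma(\Gamma)-\Sigma(\Gamma')|\ge(1-2\delta-4T\delta)p$, contrary to \eqref{eq_colsum}. Hence $k\ge2$.

For $\omega\in\mathbb Q$ and $x\in X_0$ let $n_\omega(x)$ be the sum of the $s$-degrees of the rows $Z$ of $\Psi$ over $x$ with $D(Z)=-\omega$, divided by $h(\Psi)$. Put $N_\omega=\sum_{x\in X_0}n_\omega(x)$, so that $\sum_\omega N_\omega\le kp$. By (G3), a column with coefficient $\omega$ has exactly $n_\omega(x)$ points of weight zero above a good pair $(x,u)$. It has at least $k(1-\delta)p$ points above good pairs, and at most $p+o(p)$ of them are rational. Therefore
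\[
 N_\omega\ge(k-1-2k\delta)p
\]
for every coefficient $\omega$ of a column of $\Psi$. Two such values occur, so $k=2$ and $N_\omega\ge(1-4\delta)p$. Using a value different from its own coefficient, we see that each column contains at least $(1-6\delta)p$ special lines. So it is heavy, and it is an irreducible conic that misses $L$. Now $\Psi$ has at least $h(\Psi)(1-6\delta)(1-\delta)p^{n+1}$ rational zeros. By Lemma~\ref{lem_count}(b) we have $h(\Psi)=1$, and we may assume that $\Psi$ has coefficients in $\F_p$.

\emph{Step 4: the equation of $\Psi$.} Write $\Psi=A_0s^2+A_1s+A_2$ and $\Delta=A_1^2-4A_0A_2$. We have $\deg_xA_i\le i$, because this holds on $U_0$. For $u\in U_0$ the polynomial $\Delta(\cdot,u)$ homogenizes to a non-degenerate binary quadratic form. Let $E(u)$ be the coefficient of the column over $u$. The sets $Y_\omega=\{x\in X_0:n_\omega(x)=2\}$ are disjoint, and
\begin{equation}\label{eq_nonres}
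 (x,u)\text{ good and }\eta(\Delta(x,u))=-1\quad\Longrightarrow\quad x\in Y_{E(u)} ,
\end{equation}
since both roots are then irrational. So $\#Y_{E(u)}\ge(1/2-2\delta)p$, and $E(u)$ takes exactly two values. If $E(u)\ne E(u')$, then $\Delta(x,u)$ and $\Delta(x,u')$ are both non-squares for at most $2\delta p$ values of $x$. By Lemma~\ref{lem_count}(c), the two polynomials must be proportional, with a non-square ratio.

Hence all $\Delta(\cdot,u)$ with $u\in U_0$ are proportional. By Lemma~\ref{lem_count}(a) we get an identity $\Delta=4R_1(x)R_2(u)$ of polynomials over $\F_p$. Moreover $E(u)=E_\sigma$ depends only on $\sigma=\eta(R_2(u))$, and both signs occur on $U_0$. In particular $R_2$ is not a constant times a square, so each sign occurs for a fraction $1/2+o(1)$ of all $u$.

Let $x\in X_0$ and $\sigma=\eta(R_1(x))$, which is non-zero by (G2). There is a good pair $(x,u)$ with $\eta(R_2(u))=-\sigma$, so $x\in Y_{E_{-\sigma}}$ by \eqref{eq_nonres}. A rational zero of $\Psi$ above a good pair $(x,u)$ has $\eta(R_2(u))=\sigma$, and therefore has weight $E_\sigma-E_{-\sigma}$. With $c=E_1-E_{-1}$ this says that
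\begin{equation}\label{eq_weight}
 M(\ell(x,u,s))=c\,\eta(R_1(x))\quad\text{at every rational zero of $\Psi$ above a good pair.}
\end{equation}
Here $c$ is a non-zero integer with $|c|\le2T$.

As $R_2$ is not a square over $\Fb$, $\Psi$ has a single row over each $x\in X_0$. It is heavy by \eqref{eq_weight}, so it has total degree $2$. Thus $A_i(x,u)/A_0(u)$ is a polynomial of degree at most $i$ in $u$ for all $x\in X_0$, and hence for indeterminate $x$. Since $\Psi$ is irreducible, we may take $A_0=1$. Consequently
\[
 \Psi=\bigl(s-b_0(\bar u)-x\,b_1(\bar u)\bigr)^2-R_1(x,1)\,R_2(\bar u).
\]
Here $b_0,b_1$ are linear forms in $z$, and $R_1(y,w)$, $R_2(z)$ now denote the homogenized quadratic forms. The form $R_1$ has discriminant $\theta\ne0$, and $R_2$ has rank at least $2$.

\emph{Step 5: the quadric.} Put
\[
 Q=R_1\bigl(y-b_0(z),\,w+b_1(z)\bigr)+\tfrac\theta4R_2(z),\qquad g=\eta(Q).
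\]
Then $Q$ has rank at least $4$. Evaluate $Q$ at $\xi(x,1;0)+\zeta(s,0;\bar u)$, and put $\xi'=\xi+\zeta b_1(\bar u)$ and $s'=s-b_0(\bar u)-xb_1(\bar u)$. The result is $R_1(\xi'x+\zeta s',\xi')+\frac\theta4R_2(\bar u)\zeta^2$, which has discriminant $\theta\,\Psi(x,u,s)$. So the zeros of $\Psi$ are the lines $\ell(x,u,s)$ tangent to $Q$.

For $u\in U_0$ the form $Q$ defines a non-degenerate conic in $\pi_u$. Its $p+1$ tangents have $g(\ell)=\pm p$, and all other lines have $g(\ell)=0$. In particular $g(\pi_u)=O(p)$. All but $2\delta p+2$ tangents lie above good pairs. These have $g(\ell)=p\,\eta(R_1(x))$, and so $M(\ell)g(\ell)=cp$ by \eqref{eq_weight}. Lemma~\ref{lem_mean}(b) now gives
\[
 \Bigl|\sum_{P\in\pi_u}f(P)g(P)-cp^2\Bigr|=\Bigl|\sum_{\ell\subset\pi_u}M(\ell)g(\ell)-cp^2\Bigr|+O(p)\le\bigl(8T\delta+o(1)\bigr)p^2 .
\]
The sets $\pi_u\setminus L$ partition all but a fraction $O(1/p)$ of $\cP$, and $U_0$ misses at most a fraction $\delta$ of the $u$. Hence $|\E(fg)-c|\le11T\delta+o(1)\le0.012$. Since $\E g=o(1)$ and $\E g^2\le1$, we conclude that
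\[
 \Var(f-cg)\le\Var f-c^2+0.024\,|c|+o(1)\le\Var f-0.9\,c^2 .\qedhere
\]
\end{proof}

\section{Arcs built from hyperplanes}\label{sec_hyper}
It remains to treat arcs for which almost all special lines are explained. The first lemma turns this approximate information into an exact congruence.

\begin{Lemma}\label{lem_gap}
Let $\theta=1/100$ and let $p$ be large. Let $e$ and $M'$ be integer functions on points and lines with $e(\ell)=pM'(\ell)+\kappa$ for all $\ell$, where $|\kappa|\le(p+1)/2$. Suppose that $\E M'^2\le\theta^2/(2p)$, and that in every hyperplane $M'$ vanishes on more than half of the lines. Then $e\equiv0\pmod p$.
\end{Lemma}
\begin{proof}
Call a line \emph{marked} if $M'(\ell)\ne0$, and a plane $\pi$ \emph{sparse} if $\sum_{\ell\subset\pi}M'(\ell)^2\le\theta p$. All but a fraction $\theta$ of the planes are sparse. As in Lemma~\ref{lem_mean}(b), we have $e=\gamma+\sum_{\ell\subset\pi}M'(\ell)\chi_\ell$ on $\pi$ for some integer $\gamma$. Summing over a line gives $(p+1)\gamma=\kappa-\sum_{\ell\subset\pi}M'(\ell)$. So on a sparse plane $\gamma=0$, there are at most $\theta p$ marked lines, and $p\nmid M'(\ell)$ for each of them.

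Suppose that $S=\{P:e(P)\not\equiv0\}$ is non-empty. Either every line meets $S$, or no line meets $S$ exactly once. In both cases $S$ has density at least $1/(p+1)$. So for a random plane, $\#(S\cap\pi)$ has mean at least $p$ and variance at most its mean. Consequently a random plane through a random point of $S$ is uniformly distributed up to an error $o(1)$ in total variation. In a sparse plane with $R$ marked lines, $S$ has at most $R(p+1)$ points, and at least $R(p+1-R)$ of them lie on exactly one marked line. Hence there is a point $P\in S$ such that at least a fraction $1-4\theta$ of the planes through $P$ are sparse and contain exactly one marked line through $P$.

Choose a random line $L$ through $P$ and two further random points on it. For some such choice, at least a fraction $1-6\theta$ of the planes through $L$ have the above property and contain no marked line through either new point. Take coordinates in which the three points are $P_0=P$, $P_1$ and $P_2$. If $\pi_u$ is one of these planes and $\ell(0,u,s)$ is its marked line through $P$, then Lemma~\ref{lem_moment} with $j=1$ gives
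\[
 e(P)\,s=\lambda_1(0,u)-2\lambda_1(1,u)+\lambda_1(2,u).
\]
The right-hand side has degree at most one in $u$. So all these marked lines lie in one hyperplane $H$. On each of them $e=e(P)$ at all but $\theta p$ points. Thus $e=e(P)\ne0$ on at least a fraction $1-8\theta$ of $H$.

Now take a random plane $\pi\not\subset H$. Then $\ell=\pi\cap H$ is a random line of $H$. With probability at least $1-17\theta-o(1)$, the plane is sparse and $e\ne0$ on at least half of $\ell$. In that case $\ell$ is marked, which contradicts the hypothesis on $H$.
\end{proof}

The second lemma bounds the dimension spanned by the hyperplanes that occur. With a bound depending on $p$, a statement of this kind follows from the Ramsey theorem of Geelen and Kroeker \cite{GK}. We need a bound that is independent of $p$.

\begin{Lemma}\label{lem_rank}
For each $w\in\mathbb N$ there is an $R(w)$ with the following property. Let $W$ be a finite vector space, $B$ a subspace, and $a$ an integer function on the points of $W$. Suppose that the sums $a(U)$, over all subspaces $U$ with $U\cap B=0$ and $\dim U\le3w+2$, lie in an interval of length $w$. Then the support of $a$ spans at most $R(w)$ dimensions modulo $B$.
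\end{Lemma}
\begin{proof}
We use induction on $k\in\{0,\dots,w\}$, assuming only that $k-w\le a(U)\le k$ whenever $U\cap B=0$ and $\dim U\le2w+2+k$. For a subspace $U$ define $a_U$ on $W/U$ by $a_U(U'/U)=a(U')-a(U)$. We first note:
\begin{itemize}
\item[$(*)$] Let $U\cap B=0$, $\dim U\le w+1$ and $B'\supseteq B+U$. If all negative points of $a_U$ lie in $B'/U$, then its positive points span at most $w$ dimensions modulo $B'/U$. The same holds with the signs exchanged.
\end{itemize}
Indeed, $w+1$ positive points that are independent modulo $B'/U$ would span a space $U'/U$ with $U'\cap B=0$ and $a(U')-a(U)>w$.

By $(*)$ it suffices to bound the span of the positive points of $a$ modulo $B$. For $k=0$ they all lie in $B$. Let $k>0$ and let $P\notin B$ be a positive point. The induction hypothesis applies to $a_P$ and $(B+P)/P$, with $k-a(P)$ in place of $k$. So $a_P$ is supported in $B_P/P$ for some $B_P\supseteq B+P$ with $\dim B_P/B\le\rho$, where $\rho$ depends only on $w$ and $k$. In particular,
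\begin{equation}\label{eq_generic}
 a(U+P)=a(P)\qquad\text{whenever }U\cap B_P=0 .
\end{equation}
Put $K_{w+1}=0$ and $K_j=\rho K_{j+1}+w+1$. Suppose that there is a set $I_0$ of $K_0$ positive points that are independent modulo $B$. Choose $I_0\supset I_1\supset\dots\supset I_{w+1}$ with $\#I_j=K_j$, and let $B_j=B+\sum_{P\in I_j}B_P$. We construct subspaces $U_j$ with
\[
 \dim U_j=j,\qquad U_j\cap B_j=0,\qquad a(U_j)\le-j,
\]
starting from $U_0=0$. Given $U_j$, the points of $I_j$ are positive for $a_{U_j}$ by \eqref{eq_generic}. They are independent modulo $B+U_j$, so they span more than $w$ dimensions modulo $B_{j+1}+U_j$. By $(*)$, $a_{U_j}$ has a negative point $U_{j+1}/U_j$ outside $(B_{j+1}+U_j)/U_j$, as required. Finally $a(U_{w+1})<-w$, which is a contradiction.
\end{proof}

\begin{Proposition}\label{prop_hyper}
For each $T$ there are $\varepsilon>0$ and $r$ such that the following holds for large $p$. Suppose that less than a fraction $\varepsilon$ of the pencils contain a special line that is not explained. Then
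\begin{equation}\label{eq_hyper}
 f\equiv c+\sum_Ha_H\chi_H\pmod p
\end{equation}
for an integer $c$. The hyperplanes with $a_H\ne0$ intersect in a vertex of $f$ of codimension at most $r$.
\end{Proposition}
\begin{proof}
Put $C=\sum_H|a_H|/p$, which is at most $T^2+1$ by Lemma~\ref{lem_mean}(c). Let $A=\sum_Ha_H$ and $Y(\ell)=\sum_{H\supset\ell}a_H$. Choose the integer $c$ such that $\kappa=p\mu-A-c(p+1)$ satisfies $|\kappa|\le(p+1)/2$. Then $|c|\le T+C+1$. The function $e=f-c-\sum_Ha_H\chi_H$ satisfies $e(\ell)=pM'(\ell)+\kappa$ with $M'=M-Y$. We check the hypotheses of Lemma~\ref{lem_gap}.

In any hyperplane $H$, all but a fraction $O(1/p)$ of the lines have $M(\ell)=a_H$ and lie in no other hyperplane $H'$ with $a_{H'}\ne0$. These lines have $M'(\ell)=0$.

A random line lies in a given hyperplane with probability $\omega=O(p^{-2})$, and in two given hyperplanes with probability $O(p^{-4})$. Hence $\E Y^2$ and $\E(MY)$ both equal $\omega\sum_Ha_H^2+O(p^{-2})$. The explained lines contribute at most this much to $\E M^2$. By Lemma~\ref{lem_mean}(d) and the Cauchy--Schwarz inequality, the unexplained special lines form a fraction $O(\sqrt\varepsilon/p)$ of all lines. Thus $\E M'^2=O(\sqrt\varepsilon/p+p^{-2})$, with a constant depending only on $T$. For small $\varepsilon$, Lemma~\ref{lem_gap} gives \eqref{eq_hyper}. Summing over a line shows that $c+A\equiv0\pmod p$.

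Now regard $a$ as a function on the points of the dual space $V^*$. For every subspace $U$ of $V^*$,
\begin{equation}\label{eq_flats}
 a(U)\text{ is within distance }T'=T+|c|+C\text{ of a multiple of }p .
\end{equation}
For $U=V^*$ this was just shown. Otherwise take a random point $P$ in the intersection of the hyperplanes in $U$. It lies on any other hyperplane with probability at most $1/p$. So for some $P$ these other hyperplanes contribute at most $C$ in absolute value to \eqref{eq_hyper}, and \eqref{eq_flats} follows.

Let $w=\lceil2T'\rceil$ and start with $B=0$. As long as some $U$ with $\dim U\le3w+2$ has $\sum_{H\in U\setminus B}|a_H|\ge p/2$, replace $B$ by $B+U$. This stops after at most $2C$ steps. Afterwards every $U$ with $\dim U\le 3w+2$ and $U\cap B=0$ has $|a(U)|<p/2$, and hence $|a(U)|\le T'$. By Lemma~\ref{lem_rank}, the support of $a$ spans a space whose dimension is bounded in terms of $T$.

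Let $N$ be the intersection of the hyperplanes with $a_H\ne0$. The right-hand side of \eqref{eq_hyper} is constant on the cosets of $N$, and on $N$ it equals $c+A\equiv0$. Since $|f|\le T<p/2$, $N$ is a vertex of $f$.
\end{proof}

\section{Strong $(t\bmod p)$-arcs in $\PG(v-1,p)$}\label{sec_main}

\begin{Theorem}\label{thm_main}
For every $t$ there are constants $p_0(t)$ and $r(t)$ with the following property. Let $p\ge p_0(t)$ be a prime, let $v\ge4$, and let $\cK$ be a strong $(t\bmod p)$-arc in $\PG(v-1,p)$. Then
\[
 \cK=\cK_0+\sum_{j=1}^mc_j\,\eta(Q_j),
\]
where:
\begin{enumerate}[(a)]
\item the $Q_j$ are quadratic forms of rank at least $4$, and the $c_j$ are non-zero integers with $\sum_jc_j^2<t^2/3$;
\item $\cK_0\equiv c+\sum_Ha_H\chi_H\pmod p$ for an integer $c$, where $a_H$ is the integer nearest to the difference between the means of $\cK$ on $H$ and on $\cP$, and $\sum_Ha_H^2\le t^2p/3$;
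\item the hyperplanes with $a_H\neq0$ intersect in a vertex of $\cK_0$ of codimension at most $r(t)$;
\item $\Var\cK_0+0.9\sum_jc_j^2\le\Var\cK$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $T=t+t^2$ and take $\varepsilon$ from Proposition~\ref{prop_hyper}. Start with $f=\cK-t$, which has variance at most $t^2/4$. As long as the hypothesis of Proposition~\ref{prop_quadric} holds, replace $f$ by $f-c_j\eta(Q_j)$. The variance drops by at least $0.9c_j^2$ each time. Hence $\sum_jc_j^2\le t^2/3.6$, all functions that occur are bounded by $T$, and the process stops. Let $f_0$ be the last function and $\cK_0=f_0+t$. This gives (a) and (d).

Each $Q_j$ has rank at least $2$ on every hyperplane, so the mean of $\eta(Q_j)$ on $\cP$ and on every hyperplane is $o(1)$. Therefore $f_0$ and $\cK-t$ have the same numbers $a_H$. Now (b) and (c) follow from Proposition~\ref{prop_hyper} and Lemma~\ref{lem_mean}(a),(c).
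\end{proof}

Conversely, every function of this shape with $c+\sum_Ha_H\equiv t\pmod p$ and values in $\{0,\dots,t\}$ is a strong $(t\bmod p)$-arc. Both kinds of summands are needed, by Section~\ref{sec_constr}. For $v=3$, Lemma~\ref{lem_mean}(b) holds with the same proof and gives a representation by lines alone.

We can now decide for which $t$ the lifting conjecture holds in large dimensions.

\begin{Theorem}\label{thm_lifted}
There is an absolute constant $v_0$ such that the following holds for all sufficiently large primes $p$. If $t\le3$ and $v\ge v_0$, then every strong $(t\bmod p)$-arc in $\PG(v-1,p)$ is lifted. If $4\le t<p$, then non-lifted strong $(t\bmod p)$-arcs exist for every $v\ge3$.
\end{Theorem}
\begin{proof}
The second statement is Proposition~\ref{prop_examples}. For the first we may add a constant and assume $t=3$. Let $f=3-\cK$ and $r=r(3)$. By Theorem~\ref{thm_main} there are at most two quadrics, with coefficients $\pm1$. After multiplying the forms by non-squares where necessary, we have $f=f_0+\sum_{j\le m}\eta(Q_j)$ with $m\le2$. Here $f_0$ has a vertex $N$ of codimension at most $r$, on which it vanishes. If $m=0$ we are done.

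Let $m=1$. On $N$ we have $\eta(Q_1)=f\ge0$. A form of rank at least $2$ represents non-squares, so $Q_1|_N$ has rank at most $1$. Hence $Q_1$ has rank at most $2r+1$. Its radical meets $N$ in a vertex of $f$ of codimension at most $3r+1$.

Let $m=2$. If $Q_2$ is a non-square multiple of $Q_1$, then $f=f_0$. Otherwise, by Lemma~\ref{lem_count}(c), $\eta(Q_1)+\eta(Q_2)$ takes each of the values $2$ and $-2$ on a fraction at least $1/4-o(1)$ of the points. Since $0\le f\le3$ and the mean of $f$ is within $o(1)$ of an integer, $\Var f\le2+o(1)$. So $\Var f_0\le0.2+o(1)$ by Theorem~\ref{thm_main}(d). By Lemma~\ref{lem_mean}(a), $f_0$ equals a single integer $\mu$ outside a fraction $0.2+o(1)$ of the points. Then $f$ takes both values $\mu+2$ and $\mu-2$, which is impossible. Hence $v_0=3r+2$ works, once it is at least $4$.
\end{proof}

Proposition~\ref{prop_examples} shows that $v_0\ge6$. A lifted arc has a hyperplane in its support exactly when the arc it is lifted from has one. So for $t=3$ and large $p$, the extension criterion of Landjev and Rousseva becomes a question about arcs of dimension less than $v_0$, whatever the dimension of the code.

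For general $t$, Theorem~\ref{thm_main} has the following meaning for codes.

\begin{Corollary}\label{cor_codes}
Let $p$ be a prime that is large in terms of $t$. Let $\cC$ be a linear code over $\F_p$, of any length and of dimension at least $4$, all of whose weights are congruent to one of $0,-1,\dots,-t$ modulo $p$.
\begin{enumerate}[(a)]
\item There are quadratic forms $Q_j$ on $\cC$ and integers $c_j$ with $\sum_jc_j^2<t^2/3$ such that $\wt(x)-\sum_jc_j\eta(Q_j(x))$ is constant modulo $p$ on the cosets of a subcode of codimension at most $r(t)$.
\item $\cC$ has a subcode of codimension $O(t^4)$, with an absolute implied constant, all of whose weights are divisible by $p$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Each coordinate is non-zero on either $0$ or $p$ points of a line in the projective space of $\cC$. So the residue $\cK(x)\in\{0,\dots,t\}$ of $t+\wt(x)$ is a strong $(t\bmod p)$-arc, and (a) is Theorem~\ref{thm_main}.

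For (b) we need a large subspace on which $\cK=t$. If the dimension drops below $4$ at any stage of the following argument, the zero subcode will do. As long as some $a_H$ is positive, restrict $\cK$ to $H$. The rounded mean increases each time, so after at most $t$ steps all $a_H$ are non-positive. Now apply Theorem~\ref{thm_main}.

If the support of $a$ spans $k$ dimensions in the dual space, then a flag of subspaces $U$ spanned by support points gives $k$ distinct values $a(U)$ in $[-t^2p/3,0]$. By \eqref{eq_flats} each of them is within $O(t^2)$ of a multiple of $p$. Hence $k=O(t^4)$. Restrict to the vertex of $\cK_0$ from Theorem~\ref{thm_main}(c), which has codimension $k$. There $t-\cK=-\sum_jc_j\eta(Q_j)$.

As long as some $Q_j$ has rank one on the current subspace, pass to its radical. This takes at most $m<t^2/3$ steps. Afterwards each $Q_j$ is zero or has rank at least $2$, so the non-negative function $t-\cK$ has mean $o(1)$. If it were positive at some point, then its sum over each line through that point would be at least $p$, and its mean would be at least $1/2$. So $\cK=t$ on this subspace.
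\end{proof}

\begin{Remark}
The codimension in Corollary~\ref{cor_codes}(b) cannot be less than $t$. To see this, repeat each coordinate of $\F_p^t$ exactly $p-1$ times and take the direct sum with any $p$-divisible code. Our argument is restricted to prime fields in Lemma~\ref{lem_moment} and in Section~\ref{sec_hyper}, and we leave open whether Theorem~\ref{thm_main} extends to all fields of large characteristic. The arcs from Hermitian varieties in \cite{KLPR} show that other sources appear when $q$ is a square and $t=\sqrt q$.
\end{Remark}

\begin{Conjecture}
For primes $p$ that are large in terms of $t$, every strong $(t\bmod p)$-arc takes the value $t$ on a subspace of codimension at most $t$.
\end{Conjecture}

\begin{thebibliography}{99}

\bibitem{AS} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 23:365--426, 2003.

\bibitem{CM} A.~Cafure and G.~Matera. Improved explicit estimates on the number of solutions of equations over a finite field. \emph{Finite Fields and Their Applications}, 12:155--185, 2006.

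\bibitem{GK} J.~Geelen and M.~E.~Kroeker. Unavoidable flats in matroids representable over prime fields. arXiv:2309.15185.

\bibitem{GT} B.~Green and T.~Tao. The distribution of polynomials over finite fields, with applications to the Gowers norms. \emph{Contributions to Discrete Mathematics}, 4(2):1--36, 2009.

\bibitem{Gri} P.~A.~Griffiths. Variations on a theorem of Abel. \emph{Inventiones Mathematicae}, 35:321--390, 1976.

\bibitem{HL} R.~Hill and P.~Lizak. Extensions of linear codes. In \emph{Proceedings of the 1995 IEEE International Symposium on Information Theory}, page 345, 1995.

\bibitem{Kar} T.~Karam. Ranges of polynomials control degree ranks of Green and Tao over finite prime fields. arXiv:2305.11088.

\bibitem{KS} G.~Kiss and G.~Somlai. Special directions on the finite affine plane. \emph{Designs, Codes and Cryptography}, 92, 2024.

\bibitem{KLPR} S.~Kurz, I.~Landjev, F.~Pavese, and A.~Rousseva. The geometry of $(t\bmod q)$-arcs. \emph{Designs, Codes and Cryptography}, 2023. doi:10.1007/s10623-023-01290-w.

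\bibitem{KLR} S.~Kurz, I.~Landjev, and A.~Rousseva. Classification of $(3\bmod5)$ arcs in $\PG(3,5)$. arXiv:2108.04871.

\bibitem{LR} I.~Landjev and A.~Rousseva. Divisible arcs, divisible codes, and the extension problem for arcs and codes. \emph{Problems of Information Transmission}, 55(3):226--240, 2019.

\bibitem{LRS} I.~Landjev, A.~Rousseva, and L.~Storme. On the extendability of quasidivisible Griesmer arcs. \emph{Designs, Codes and Cryptography}, 79(3):535--547, 2016.

\bibitem{Mk} D.~Marker. \emph{Model Theory: An Introduction}. Springer, 2002.

\bibitem{Mar} T.~Maruta. A new extension theorem for linear codes. \emph{Finite Fields and Their Applications}, 10(4):674--685, 2004.

\bibitem{Rou} A.~Rousseva. On the structure of $(t\bmod q)$-arcs in finite projective geometries. \emph{Annual of Sofia University, Faculty of Mathematics and Informatics}, 103:5--22, 2016.

\end{thebibliography}
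\end{document}
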